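# A short proof of Forrester's decimation theorem for β-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester proved that every $(r+1)$-st eigenvalue of a classical ensemble with $\beta=2/(r+1)$ forms an ensemble with $\beta=2(r+1)$. He deduced this from a generalization of the Dixon–Anderson integral, on the line and on the circle. We give a short, self-contained proof of both integrals and of all the decimation identities. The interlacing condition is written as a finite product involving roots of unity. When this product is expanded, the mean value property removes all but at most one term. What remains is an integral over a torus, which is a polynomial in the parameters and is identified by counting degrees.

## 1. Results

Throughout, $r\ge 1$ is an integer and
$$m=r+1,\qquad \gamma=1/m,\qquad\text{so that}\quad 1-\gamma=r\gamma .$$
Put $\Delta(x)=\prod_{j<k}|x_j-x_k|$. Given *particles* $x=(x_j)$, *marks* $a=(a_1,\dots,a_n)$ and exponents $s=(s_1,\dots,s_n)$, write $t_p=s_p-\gamma$ and
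$$\rho_s(x;a)=\Delta(x)^{2\gamma}\prod_{j,p}|x_j-a_p|^{s_p-1},\qquad V_s(a)=\prod_{p<q}|a_p-a_q|^{r(t_p+t_q)} .$$

The normalizations involve the ordered Selberg and Morris integrals
$$B(u,v)=\int_{1>x_1>\dots>x_r>0}\Delta(x)^{2\gamma}\prod_j x_j^{u-1}(1-x_j)^{v-1}\,dx,$$
$$B^\circ(u)=\int_{0<\psi_1<\dots<\psi_r<2\pi}\Delta(e^{i\psi})^{2\gamma}\prod_j|1-e^{i\psi_j}|^{u-1}\,d\psi .$$
In the notation of [5] these are $S_r(u-1,v-1,\gamma)/r!$ and $M_r((u-1)/2,\gamma)/r!$. We never need their evaluations. Set
$$\sigma_l=s_1+\dots+s_l+(l-1)(2r\gamma-1),\qquad \hat C(s)=\prod_{l=1}^{n-1}B(\sigma_l,s_{l+1}).$$

**Theorem 1** (Forrester [5]). *Let $s_1,\dots,s_n>0$.*

*(a) Let $a_1>\dots>a_n$. Let $A$ be the set of $\lambda_1>\dots>\lambda_{r(n-1)}$ having exactly $r$ points in each interval $(a_{p+1},a_p)$. Then*
$$\int_A\rho_s(\lambda;a)\,d\lambda=\hat C(s)\,V_s(a).$$

*(b) Let $0=\theta_0<\theta_1<\dots<\theta_n=2\pi$. Let $R$ be the set of $\psi_1<\dots<\psi_{rn}$ having exactly $r$ points in each interval $(\theta_{p-1},\theta_p)$. With $z_j=e^{i\psi_j}$ and $w=(e^{i\theta_1},\dots,e^{i\theta_n})$,*
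$$\int_R\rho_s(z;w)\,d\psi=\hat C(s)\,B^\circ(\sigma_n)\,V_s(w).$$

We have corrected misprints in the arXiv version of [5]. They concern some indices and the factor $1/r!$ in $B^\circ$. The corrections to the constants are forced by the case $n=2$ of (a) and the case $n=1$ of (b).

Let $\mathrm{ME}_{\beta,N}(g)$ be the law of $x_1>\dots>x_N$ with density proportional to $\Delta(x)^\beta\prod g(x_j)$. Let $\mathrm{CE}^b_{\beta,N}$ be the law of $0<\psi_1<\dots<\psi_N<2\pi$ with density proportional to $\Delta(e^{i\psi})^\beta\prod|1-e^{i\psi_j}|^b$. The decimation $\mathrm D_m$ keeps the points numbered $m,2m,3m,\dots$.

**Theorem 2** (Forrester [5]). *Let $a,b>-1$. Then $\mathrm D_m\,\mathrm{ME}_{2/m,M}(g)=\mathrm{ME}_{2m,N}(\tilde g)$ in the following cases.*

| | support | $M$ | $g$ | $\tilde g$ |
|---|---|---|---|---|
| (i) | $(0,1)$ | $mN+r$ | $x^a(1-x)^b$ | $x^{ma+2r}(1-x)^{mb+2r}$ |
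| (ii) | $(0,1)$ | $mN$ | $(1-x)^b$ | $(1-x)^{mb+2r}$ |
| (iii) | $(0,\infty)$ | $mN+r$ | $x^ae^{-x}$ | $x^{ma+2r}e^{-mx}$ |
| (iv) | $(0,\infty)$ | $mN$ | $e^{-x}$ | $e^{-mx}$ |
| (v) | $\mathbb R$ | $mN+r$ | $e^{-x^2}$ | $e^{-mx^2}$ |

*On the circle,*
$$\text{(vi)}\quad \mathrm D_m\,\mathrm{CE}^b_{2/m,\,mN+r}=\mathrm{CE}^{mb+2r}_{2m,N},\qquad\qquad \text{(vii)}\quad \mathrm D_m\,\mathrm{CE}^0_{2/m,\,mN}=\mathrm{CE}^{0}_{2m,N}.$$

In (vii) the circle has no preferred origin, and every $m$-th point is counted cyclically from a uniformly chosen eigenvalue. This convention is necessary: for $N=1$, the largest of the $m$ angles in $(0,2\pi)$ is not uniformly distributed.

### Previous work

For $r=1$, Theorem 1(a) is due to Dixon [3] and Anderson [1], and Theorem 1(b) to Forrester and Rains [9]. The corresponding decimation identities go back to Mehta and Dyson [11] and to Forrester and Rains [8]. The general case was proved by Forrester [5], following a suggestion of Virág. See [6, Ch. 4] and [7] for accounts of the subject, and [2] for a recent application.

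Forrester's is the only proof for general $r$ that I know of. It has three steps.

1. The multivalued integral in (a) is continued analytically in the marks. Exchanging two marks makes three families of contours overlap, and a combinatorial sum of roots of unity cancels the unwanted configurations.
2. At each collision of marks, the integral is factored as a power times an analytic function.
3. Homogeneity shows that the remaining analytic factor is constant.

Part (b) requires a second run of this argument, which is given in outline in [5].

### What is new

The theorems are Forrester's, and the contribution here is the proof. Its main ingredient is Lemma 3, which removes the interlacing constraint when the $t_p$ are positive integers. The resulting torus integral is symmetric in the marks by inspection, so step 1 is not needed. It is a polynomial, so a crude upper bound replaces step 2. Part (a) is a scaling limit of (b), so one argument proves both.

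No contours are braided, and only principal branches occur. We use no property of Jack polynomials and no known integral evaluation, not even the case $r=1$.

Several general ideas are borrowed. Passing between real and circular Selberg-type integrals goes back to Selberg and Askey (see [10]). Comparing the phases of different orderings goes back to Dotsenko and Fateev [4]. Treating integer parameters first is Selberg's device (see [10]), and Rains [12, §2] uses it for the Dixon–Anderson integral. Our degree count is the polynomial form of Forrester's step 3.

## 2. Removing the interlacing

For $n=1$, Theorem 1 holds by definition, so let $n\ge2$. We work in the setting of (b) and assume for now that **$t_1,\dots,t_n$ are positive integers**. In particular $s_p>1$. Write
$$K=rn,\qquad Q=(0,2\pi)^K,\qquad \Psi=\sum_{j=1}^K\psi_j,\qquad \Theta=\sum_{p=1}^n\theta_p .$$

For $c>0$, the principal branch of $(1-u)^c$ is holomorphic for $|u|<1$ and continuous for $|u|\le1$. On the boundary,
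$$2\arg\bigl(1-e^{i(x-y)}\bigr)=x-y-\pi\operatorname{sgn}(x-y),\qquad 0<|x-y|<2\pi. \tag{1}$$
Define the symmetric function
$$F(z)=\Delta(z)^{2\gamma}\prod_{j=1}^K\prod_{p=1}^n z_j^{t_p}\,(1-w_p/z_j)^{t_p+\gamma-1}.$$
It satisfies $|F|=\rho_s(z;w)$.

**Lemma 3.** *For every integer $\nu\ge0$,*
$$m^{n-1}K!\int_R e^{i\gamma\nu\Psi}F\,d\psi=\begin{cases}\displaystyle\int_Q (z_1\cdots z_K)^{\nu/m}F\,d\psi,& m\mid\nu,\\[2mm] 0,& m\nmid \nu.\end{cases}$$

*Proof.* Take $\psi\in Q$ such that the $mn$ numbers $\psi_1,\dots,\psi_K,\theta_1,\dots,\theta_n$ are distinct, and list these numbers in increasing order. Let $\kappa_j$ be the position of $\psi_j$ in the list, and put
$$u_j=e^{-2\pi i\kappa_j/m},\qquad P(x)=\prod_{j=1}^K(1-xu_j).$$
Let $R^*$ be the union of the $K!$ images of $R$ under permutations of the coordinates.

Each residue class modulo $m$ contains $n$ positions. There are $n$ marks, and the mark $\theta_n$ has position $mn$. Hence every nonzero class contains some $\kappa_j$, and so $P$ vanishes at every $m$-th root of unity other than $1$.

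The zero class contains no $\kappa_j$ exactly when the marks have positions $m,2m,\dots,nm$, that is, when $\psi\in R^*$. Since $\prod_{k=1}^{r}(1-e^{-2\pi ik/m})=m$, we get $P(1)=m^n\mathbf 1_{R^*}$. Averaging $x^\nu P(x)$ over the $m$-th roots of unity therefore gives
$$m^{n-1}\mathbf 1_{R^*}=\sum_{\substack{S\subseteq\{1,\dots,K\}\\ m\,\mid\,\nu+|S|}}(-1)^{|S|}\prod_{j\in S}u_j. \tag{2}$$

Multiply (2) by $e^{i\gamma\nu\Psi}F$ and integrate over $Q$. The term $S=\emptyset$ occurs exactly when $m\mid\nu$. It remains to show that every other term integrates to zero.

Sum (1) with $x=\psi_j$ over the other $mn-1$ numbers $y$ in the list. The right sides add up to
$$mn\psi_j-\Psi-\Theta-\pi(2\kappa_j-1-mn).$$
Multiplying by $i\gamma$ and exponentiating, we obtain
$$u_j=c\,e^{i\gamma\Psi}\prod_{k\ne j}\frac{(1-z_j/z_k)^\gamma}{(1-z_k/z_j)^\gamma}\ \prod_{p=1}^n\frac{(1-z_j/w_p)^\gamma}{z_j(1-w_p/z_j)^\gamma},$$
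where $c$ does not depend on $\psi$. The denominators here are factors of $F$. Indeed, with the polynomial $f(z)=\prod_{j,p}(z_j-w_p)^{t_p-1}$,
$$F=f(z)\prod_{j\ne k}(1-z_k/z_j)^\gamma\ \prod_{j,p}z_j(1-w_p/z_j)^\gamma .$$
In $\prod_{j\in S}u_j$, the ratios with both $j$ and $k$ in $S$ cancel in pairs. So for $m\mid\nu+|S|$,
$$\begin{aligned}e^{i\gamma\nu\Psi}F\prod_{j\in S}u_j={}&c^{|S|}\,(z_1\cdots z_K)^{(\nu+|S|)/m}\,f(z)\,\Delta(z_S)^{2\gamma}\,\Delta(z_{S^c})^{2\gamma}\prod_{j\in S,\ k\notin S}(1-z_j/z_k)^{2\gamma}\\ &\times\prod_{j\in S,\ p}(1-z_j/w_p)^\gamma\ \prod_{k\notin S,\ p}z_k(1-w_p/z_k)^\gamma ,\end{aligned}$$
where $z_S=(z_j)_{j\in S}$. The right side is a continuous function on the torus.

Suppose $S\neq\emptyset$. Replace $z_j$ by $\xi z_j$ for all $j\in S$, where $|\xi|=1$. This changes neither the integral over the torus nor the factor $\Delta(z_S)$. As a function of $\xi$, each remaining factor extends continuously to the closed unit disc and holomorphically to its interior. The product vanishes at $\xi=0$, because $(\nu+|S|)/m$ is a positive integer. Its mean over $|\xi|=1$ is therefore zero, and by Fubini's theorem so is the integral. ∎

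## 3. The torus integral is a product

We treat the factor $(z_1\cdots z_K)^{\nu/m}$ as one more mark, placed at the origin. For positive integers $t_0,\dots,t_n$ and complex $a_0,\dots,a_n$ with $|a_p|\le1$, define
$$J(a_0,\dots,a_n)=\int_Q\Phi\,d\psi,\qquad \Phi=\Delta(z)^{2\gamma}\prod_{j=1}^K\prod_{p=0}^n z_j^{t_p}(1-a_p/z_j)^{t_p+\gamma-1}.$$
For $\nu=mt_0$, the right side of Lemma 3 is $J(0,w)$.

**Lemma 4.** *$J$ is a constant multiple of $\prod_{0\le p<q\le n}(a_q-a_p)^{r(t_p+t_q)}$.*

*Proof.* **$J$ is a homogeneous polynomial.** It is continuous on the closed polydisc and holomorphic inside. Rotating all the $z_j$ gives $J(\xi a)=\xi^dJ(a)$ for $|\xi|=1$, where $d=K(t_0+\dots+t_n)$. So its Taylor series has only terms of degree $d$.

**$J$ is translation invariant.** Let all $|a_p|<1$. Put $H=\Phi/(z_1\cdots z_K)$, so that $J=i^{-K}\int H\,dz_1\cdots dz_K$. With $\partial_j=(iz_j)^{-1}\partial/\partial\psi_j$,
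$$\frac{\partial_jH}{H}=\sum_{k\ne j}\frac{2\gamma}{z_j-z_k}+\sum_{p=0}^n\frac{t_p+\gamma-1}{z_j-a_p}+\frac{(n+1)(1-\gamma)-\gamma(K-1)-1}{z_j}.$$
The last numerator equals $m\gamma-1=0$. The first sum cancels when we sum over $j$. Thus
$$\sum_j\partial_jH=-\sum_p\frac{\partial H}{\partial a_p}.$$
The function $H$ is periodic and absolutely continuous in $\psi_j$, since the singularities $|z_j-z_k|^{2\gamma-1}$ of its derivative are integrable. Hence $\oint\partial_jH\,dz_j=0$, and so $\sum_p\partial J/\partial a_p=0$.

**$J$ is divisible by each factor.** Fix $\theta_2,\dots,\theta_n$ and let $\varepsilon=\theta_2-\theta_1\to0$. On $R$, exactly $r$ particles lie in $(\theta_1,\theta_2)$. Their distances from each other and from $w_1,w_2$ are at most $\varepsilon$, and all other factors of $\rho_s$ are bounded. By Lemma 3,
$$|J(0,w)|\le m^{n-1}K!\int_R\rho_s\,d\psi=O(\varepsilon^{h}),$$
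where
$$h=r+\gamma r(r-1)+r(s_1+s_2-2)=r(t_1+t_2).$$

Write $J=\sum_k(a_1-a_2)^kJ_k(a_0,a_2,\dots,a_n)$. For $k<h$, the bound gives $J_k(0,w_2,\dots,w_{n-1},1)=0$ for all admissible angles. A polynomial that vanishes on a product of arcs is zero, so $J_k$ vanishes whenever $a_0=0$ and $a_n=1$. Being homogeneous and translation invariant, $J_k$ is zero. Thus $(a_1-a_2)^{r(t_1+t_2)}$ divides $J$.

The definition of $J$ is symmetric in the $n+1$ pairs $(a_p,t_p)$, and the $t_p$ were arbitrary positive integers. So $(a_q-a_p)^{r(t_p+t_q)}$ divides $J$ for all $0\le p<q\le n$. These factors are pairwise coprime, and their degrees add up to $rn(t_0+\dots+t_n)=d$. ∎

## 4. Arbitrary exponents

**Proposition 5.** *For all $s_1,\dots,s_n>0$, the ratio $\tilde C(s)=V_s(w)^{-1}\int_R\rho_s(z;w)\,d\psi$ does not depend on $\theta$.*

*Proof.* First let the $t_p$ be positive integers, and put $T=t_1+\dots+t_n$. By Lemmas 3 and 4, for every integer $\nu\ge1$,
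$$\int_Re^{i\gamma\nu\Psi}F\,d\psi=C\prod_{p=1}^ne^{ir(\gamma\nu+t_p)\theta_p}\prod_{1\le p<q\le n}(w_q-w_p)^{r(t_p+t_q)}, \tag{3}$$
with $C$ independent of $\theta$. (If $m\nmid\nu$, then $C=0$.)

We now separate moduli from phases. On $R$ the sign of each $\theta_p-\psi_j$ is fixed, so (1) gives
$$F=c_1\,\rho_s\exp\Bigl(i\,\tfrac{T+\gamma K}{2}\,\Psi+i\,\tfrac K2\sum_p(t_p-r\gamma)\theta_p\Bigr).$$
Since $w_q-w_p=i\,|w_q-w_p|\,e^{i(\theta_p+\theta_q)/2}$ for $p<q$, the right side of (3) is
$$c_2\,C\,V_s\exp\Bigl(i\sum_p\bigl(r\gamma\nu+\tfrac{rT+Kt_p}{2}\bigr)\theta_p\Bigr).$$
Here $c_1,c_2$ have modulus one and depend on neither $\theta$ nor $\psi$. Dividing, we find that
$$\int_Re^{i\tau(\Psi-r\Theta)}\,\frac{\rho_s}{V_s}\,d\psi\quad\text{is independent of }\theta,\qquad\text{for }\ \tau=\gamma\nu+\tfrac{T+\gamma K}{2}. \tag{4}$$

These integrals are moments of a single measure. On $R$ define
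$$\eta=\Psi-r\Theta\in[-2\pi r,0],\qquad X_p=\frac{\prod_j|z_j-w_p|}{\prod_{q\ne p}|w_q-w_p|^r}.$$
Let $\rho_*$ and $V_*$ denote $\rho_s$ and $V_s$ at $t_1=\dots=t_n=1$. For all real $s$,
$$\frac{\rho_s}{V_s}=\frac{\rho_*}{V_*}\prod_pX_p^{t_p-1}. \tag{5}$$
Let $\mu_\theta$ be the image of the measure $(\rho_*/V_*)\,d\psi$ on $R$ under $(\eta,X_1,\dots,X_n)$. It is finite and compactly supported. Put
$$\zeta=e^{i\gamma\eta},\qquad Y_p=e^{i\eta/2}X_p,\qquad \tau_*=\gamma+\tfrac{n+\gamma K}{2}.$$
Then (4) says that
$$\int\zeta^{\nu-1}\prod_pY_p^{t_p-1}\;e^{i\tau_*\eta}\,d\mu_\theta$$
is independent of $\theta$, for all positive integers $\nu,t_1,\dots,t_n$.

Polynomials in $\zeta,Y_1,\dots,Y_n$ are dense in the continuous functions on any box $[-2\pi r,0]\times[0,\Lambda]^n$. Indeed, since $r\gamma<1$, the function $\zeta$ maps $[-2\pi r,0]$ homeomorphically onto a proper arc of the unit circle. On that arc $\bar\zeta=1/\zeta$ is a uniform limit of polynomials in $\zeta$, by Runge's theorem. By the Stone–Weierstrass theorem, the closure of our polynomials contains every continuous function of $\eta$. It therefore contains each $X_p$, and hence every continuous function on the box.

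Given two choices of $\theta$, take a box containing both supports. The two measures $e^{i\tau_*\eta}\mu_\theta$ then coincide, so $\mu_\theta$ does not depend on $\theta$. By (5), neither does $\tilde C(s)=\int\prod_pX_p^{t_p-1}\,d\mu_\theta$. ∎

## 5. The line and the constants

We now finish the proof of Theorem 1. For fixed marks, both sides of (a) and (b) converge and are holomorphic in the region $\operatorname{Re}s_p>0$. This is because $\Delta^{2\gamma}$ is bounded, and the rest of each integrand is a product of integrable functions of one variable. By the identity theorem we may assume that all $s_p\ge1$.

Put $L=r(n-1)$ and $E_s(a)=V_s(a)^{-1}\int_A\rho_s(\lambda;a)\,d\lambda$. The numerator and denominator are homogeneous of the same degree, because
$$L+\gamma L(L-1)+L\sum_p(s_p-1)=L\sum_pt_p. \tag{6}$$

In Proposition 5, squeeze the marks together by substituting
$$\theta_p=2\pi-\varepsilon(a_p-a_n),\qquad \psi_{r+j}=2\pi-\varepsilon(\lambda_j-a_n)\quad(1\le j\le L).$$
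By (6) the powers of $\varepsilon$ cancel. The rescaled integrand is bounded, since all its exponents are nonnegative.

As $\varepsilon\to0$, the range $(0,\theta_1)$ of the remaining particles $\psi_1,\dots,\psi_r$ fills the circle. Each of them sees the squeezed cluster as a single mark at $1$, with exponent
$$\sum_p(s_p-1)+2\gamma L=\sigma_n-1 .$$
Bounded convergence gives
$$\tilde C(s)=B^\circ(\sigma_n)\,E_s(a). \tag{7}$$
In particular, $E_s=E_s(a)$ does not depend on $a$.

Now make the same substitution on the line. Place the last mark at $0$ and the first $n-1$ marks at $1+\varepsilon(a_p-a_{n-1})$, and rescale the particles lying between those $n-1$ marks. The last $r$ particles see a mark at $1$ with exponent $\sigma_{n-1}-1$. Using (6) with $n-1$ in place of $n$, and the symmetry of $B$, we get in the limit
$$E_{(s_1,\dots,s_n)}=B(\sigma_{n-1},s_n)\,E_{(s_1,\dots,s_{n-1})}.$$
Since $E_{(s_1)}=1$, this gives $E_s=\hat C(s)$, which is (a). Then (7) is (b). ∎

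## 6. Proof of Theorem 2

This deduction follows [5]. Regard the discarded eigenvalues as particles and the retained ones as marks with $s_p=1+2\gamma$. Add fixed marks as follows:

- in (i), the point $1$ with $s=b+1$ and the point $0$ with $s=a+1$;
- in (ii) and (vi), the point $1$ with $s=b+1$;
- in (vii), none.

In each of these four cases, the integral over the discarded eigenvalues is the one in Theorem 1. In (vii) we first rotate one retained point to $1$. The integration therefore multiplies the factors involving only retained points by a constant times $V_s$.

The distance between two retained points then has exponent
$$2\gamma+2r(1+\gamma)=2m .$$
The distance from a retained point to a fixed mark with $s=b+1$ has exponent
$$b+r\bigl((1+\gamma)+(b+1-\gamma)\bigr)=mb+2r,$$
and likewise with $a$ in place of $b$. This proves (i), (ii), (vi) and (vii).

For (iii) and (iv), substitute $x=y/b$ in (i) and (ii) and let $b\to\infty$. For (v), take $a=b$ in (i), substitute $x=\frac12(1+y/\sqrt b)$ and let $b\to\infty$. Up to constant factors, the rescaled weights on both sides converge to the stated weights and are bounded by them. So the normalized densities converge in $L^1$, and hence so do their marginals. ∎
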